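# Cut-off costs no accuracy: maximum-norm analysis of high-order exponential cut-off methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Zhou proved the $L^2$ error bound $O(\tau^k+h^r)$ for their exponential cut-off method. The spatial order was later raised to $r+1$, again in $L^2$ and on Cartesian meshes. We prove that the same method has nodal error $O(\tau^k+h^{r+2})$ in the maximum norm for $r\ge2$, in every dimension and with no relation between $\tau$ and $h$. The exponent $r+2$ is sharp. We also treat unstructured meshes and exponential Runge–Kutta methods. The main tool is a stability theorem: the high-order lumped-mass heat semigroup is contractive in a monotone norm that is uniformly equivalent to the maximum norm.

## 1. Setting and results

### 1.1 The schemes

Let $\Omega\subset\mathbb R^d$ be a bounded convex polytope, and let $u$ satisfy
$$u_t=\Delta u+f(u)\ \text{ in }\Omega\times(0,T],\qquad \partial_nu=0\ \text{ on }\partial\Omega,\qquad |u|\le\alpha. \tag{1}$$
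The model case is the Allen–Cahn equation with wells $\pm\alpha$. We assume that $f$ is Lipschitz on $[-\alpha,\alpha]$, and we fix any bounded Lipschitz extension to $\mathbb R$, also called $f$.

**Space.** Meshes are conforming, shape-regular and quasi-uniform, with maximal cell diameter $h$. The space $S_h\subset C(\bar\Omega)$ is built from affine images of one polynomial Lagrange element whose local space $\mathcal U$ contains $\mathbb P_1$. It has nodes $x_i$, nodal basis $\phi_i$ and interpolant $I_h$. We assume that $m_{K,i}=\int_K\phi_i>0$ whenever $x_i\in K$. Put $m_i=\sum_Km_{K,i}$ and
$$(v,w)_h=\sum_im_iv(x_i)w(x_i),\qquad \|v\|_\infty=\max_i|v(x_i)|.$$
Define $\Delta_h$ on $S_h$ by $(\Delta_hv,w)_h=-(\nabla v,\nabla w)$. Convergence rates are proved for two families.

* **(Q)** $\Omega$ is a box with a tensor-product mesh, and $\mathcal U=\mathbb Q_r$ with Gauss–Lobatto nodes. This is the setting of [1]. We put $q=\min(r+2,2r)$.
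* **(S)** $d\ge2$, the mesh is simplicial, $\mathcal U\supset\mathbb P_r$, and the nodal quadrature is exact on products $\mathbb P_{r-2}\cdot\mathcal U$. This is the accuracy condition of [10]. Such elements exist for all $r$ and $d$ (Section 7).

**Time.** Let $\tau=T/N$, $t_n=n\tau$ and $\operatorname{cut}(v)=\min(\max(v,-\alpha),\alpha)$. Given $u^0,\dots,u^{\kappa-1}\in S_h$ with $\|u^j\|_\infty\le\alpha$, set
$$\hat u^n=e^{\tau\Delta_h}u^{n-1}+\tau\Phi(u^{n-1},\dots,u^{n-\kappa}),\qquad u^n=I_h\operatorname{cut}(\hat u^n). \tag{2}$$
Thus $\|u^n\|_\infty\le\alpha$ for all $n$. We consider two choices of $\Phi$.

*Exponential Adams*, the method of [1]. Here $\kappa=k$ and
$$\tau\Phi=\int_{t_{n-1}}^{t_n}e^{(t_n-s)\Delta_h}\sum_{j=1}^kL_j(s)\,I_hf(u^{n-j})\,ds,$$
where the $L_j$ are the Lagrange polynomials for $t_{n-1},\dots,t_{n-k}$.

*Explicit exponential Runge–Kutta.* Here $\kappa=1$, $V_1=u^{n-1}$ and $\hat u^n=V_J$, where
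$$V_i=e^{c_i\tau\Delta_h}u^{n-1}+\tau\sum_{j<i}a_{ij}(\tau\Delta_h)I_hf(V_j),\qquad 2\le i\le J. \tag{3}$$
We assume $c_i\in(0,1]$, $c_J=1$ and $a_{ij}(z)=\int_{[0,1]}e^{\sigma z}\,d\mu_{ij}(\sigma)$ with finite signed measures $\mu_{ij}$. This includes the Cox–Matthews, Krogstad and Hochbruck–Ostermann methods [19]. The method has *classical order* $k$ if its local error is $O(\tau^{k+1})$ for every smooth finite-dimensional system $y'=Ay+g(y)$. Choosing the extension $f\circ\operatorname{cut}$ amounts to cutting every internal stage as well.

### 1.2 Best previously known results

* Li, Yang and Zhou [1] proved $O(\tau^k+h^r)$ in $L^2$ for the Adams method in case (Q). They left open the order $r+1$ and the convergence of exponential Runge–Kutta cut-off methods.
* Yang, Yuan and Zhou [2] obtained $O(\tau^k+h^{r+1})$ in $L^2$ in case (Q), and treated rational and collocation methods with an extrapolated nonlinearity. To my knowledge this is the best earlier bound for these schemes.
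* For linear equations without cut-off, Li, Appelö and Zhang [3] proved the nodal order $r+2$ in the discrete $\ell^2$ norm.
* The high-order bound-preserving exponential integrators of [4, 5] rely on a heat semigroup that is contractive in the maximum norm. High-order elements do not in general provide one.
* For related nonlinear methods, optimal $L^2$ bounds have been obtained under a lower bound on $\tau$ [6], and for one-dimensional elliptic problems with linear elements [7].

Maximum-norm bounds for finite element heat semigroups are classical [8, 9]. They do not suffice for (2), because their constant exceeds $1$ and would be paid again after every cut-off.

### 1.3 New results

**Theorem 1 (stability).** There is a constant $C_*$, depending only on $\Omega$, the reference element and the mesh constants, and there is a norm $\|\cdot\|_*$ on $S_h$, such that

1. $\|v\|_\infty\le\|v\|_*\le C_*\|v\|_\infty$;
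2. $\|e^{t\Delta_h}v\|_*\le\|v\|_*$ for all $t\ge0$;
3. $\|v\|_*\le\|w\|_*$ whenever $|v(x_i)|\le|w(x_i)|$ for all $i$.

It follows that, for both methods above, $\Phi$ is bounded and Lipschitz in $\|\cdot\|_\infty$, with constants independent of $h$ and $\tau$.

**Theorem 2 (cut-off costs no accuracy).** Let $\Phi$ be any map with bound $M$ and Lipschitz constant $L$ in $\|\cdot\|_\infty$. Let $v^n$ be computed from the same starting values, omitting the cut-off in (2), and put $\delta=\max_n(\|v^n\|_\infty-\alpha)_+$. Then
$$\delta\le\max_n\|u^n-v^n\|_\infty\le C\delta,\qquad C=C(C_*,L,M/\alpha,T).$$
Consequently, with no smoothness assumption on $u$,
$$\max_n\|u^n-u(t_n)\|_\infty\le(1+C)\max_n\|v^n-u(t_n)\|_\infty .$$

**Theorem 3 (the method of [1]).** Let $f(u)\in C^k([0,T];C(\bar\Omega))$. Assume one of the following:

* case (Q), $u\in C^1([0,T];C^{q+4}(\bar\Omega))$, and $\varepsilon_h=h^q$;
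* case (S), $u\in C^1([0,T];C^{r+3}(\bar\Omega))$, and $\varepsilon_h=h^{r+1}(1+|\log h|)$.

Then, for all $h$ and $\tau$, the Adams cut-off method satisfies
$$\max_n\|u^n-u(t_n)\|_\infty\le C\Big(\tau^k+\varepsilon_h+\max_{j<k}\|u^j-u(t_j)\|_\infty\Big).$$

Adding the interpolation error $Ch^{r+1}$ gives a bound in $L^\infty(\Omega)$. In case (Q) with $r\ge2$, the nodal order is $q=r+2$, which is sharp (Section 7).

**Theorem 4 (Runge–Kutta).** In case (Q), let $u\in C^\infty(\bar\Omega\times[0,T])$, $f|_{[-\alpha,\alpha]}\in C^\infty$ and $f(\pm\alpha)=0$. Every method (2)–(3) of classical order $k$, started from $u^0=I_hu(0)$, satisfies
$$\max_n\|u^n-u(t_n)\|_\infty\le C(\tau^k+h^q)$$
for all $h$ and $\tau$. This holds for every bounded Lipschitz extension of $f$, and in particular when all internal stages are cut.

As in [1, 2], the bound $\alpha$ is enforced at the nodes, and the error constants depend on $T$, $f$ and $u$.

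**Borrowed ideas.** Weighted energy estimates for finite elements go back to Nitsche. Lemma 6 uses the Bakry–Émery computation of Fisher information and an inequality of the type in [16]. Section 5 adapts the tensor-product projections of [18] and the dyadic duality argument of [17]. The rescaling in Section 4 resembles the Zhang–Shu limiter, but it appears only in the proof.

## 2. Tools

We write $\|\cdot\|_E$ for the $L^2(E)$ norm and omit $E=\Omega$. We put $B(y,R)=\{x\in\Omega:|x-y|<R\}$. The Neumann heat semigroup is $P_s=e^{s\Delta}$, with kernel $p_s$. Besides standard inverse and interpolation estimates, we use four facts about bounded convex domains.

* **(F1)** The domain of the Neumann Laplacian lies in $H^2$, and on it $\|\nabla^2z\|\le\|\Delta z\|$ [11, §§3.1–3.2]. An $H^1$ vector field $X$ with zero normal component satisfies $\|\nabla X\|\le C(\|\operatorname{div}X\|+\|\operatorname{curl}X\|+\|X\|)$ [12].
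* **(F2)** $|\nabla P_sg|\le P_s|\nabla g|$ for $g\in C^1(\bar\Omega)$ [13].
* **(F3)** $p_s(x,y)\le C\max(1,s^{-d/2})e^{-|x-y|^2/(Cs)}$ [14, Theorem 3.2.9], and $|\nabla_xp_s(x,y)|\le Cs^{-(d+1)/2}e^{-|x-y|^2/(Cs)}$ [13].
* **(F4)** On a convex set $E$, $\|v-\bar v_E\|_E\le\pi^{-1}\operatorname{diam}(E)\|\nabla v\|_E$, where $\bar v_E$ is the mean of $v$ [15].

For a length $\rho$ with $h\le\rho\le\operatorname{diam}\Omega$, define
$$\mathcal N(v)=\sup_{y\in\Omega}\rho^{-d}\|v\|^2_{B(y,\rho)} .$$
For $v\in S_h$, the inverse inequality gives
$$\|v\|_\infty^2\le C(\rho/h)^d\,\mathcal N(v). \tag{4}$$
Until $\rho/h$ is fixed at the end of a proof, all constants are independent of $\rho$.

## 3. Proof of Theorem 1

**Proposition 5.** Let $e(t)\in S_h$ solve $e'=\Delta_he$, except at finitely many times at which it jumps without increasing any $|e(x_i)|$. Then $\|e(t)\|_\infty\le C_*\|e(0)\|_\infty$ for all $t\ge0$.

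To deduce Theorem 1, define
$$\|v\|_*=\sup\big\|e^{s_n\Delta_h}\Lambda_n\cdots e^{s_1\Delta_h}\Lambda_1v\big\|_\infty .$$
The supremum is over all $n\ge1$, all $s_j\ge0$, and all diagonal matrices $\Lambda_j$ (in the nodal basis) with entries in $[-1,1]$. Proposition 5 gives property 1. Properties 2 and 3 hold because this family of products is closed under composition.

We prove the proposition by testing $e^2$ against a positive solution of the backward heat equation.

### 3.1 The weight

Fix $y\in\Omega$ and put
$$\psi(x)=\rho^{-d}e^{-\sqrt{1+|x-y|^2/\rho^2}},\qquad \omega(s)=P_s(1-\rho^2\Delta)^{-1}\psi=\int_0^\infty e^{-\sigma}P_{s+\rho^2\sigma}\psi\,d\sigma .$$

**Lemma 6.** The function $\omega$ is positive and solves the Neumann heat equation. Moreover,
$$\int_\Omega\omega(s)\le C,\qquad \omega(0)\ge c\psi,\qquad |\nabla\omega|\le\frac\omega\rho,\qquad |\Delta\omega|\le\frac{C\omega}{\rho^2}, \tag{5}$$
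$$\int_0^\infty\!\!\int_\Omega\frac{|\nabla^2\omega|^2}{\omega}\,dx\,ds\le\frac C{\rho^2}. \tag{6}$$

*Proof.* The first bound in (5) is conservation of mass. The third follows from (F2) and $|\nabla\psi|\le\psi/\rho$.

For fixed $x\in\Omega$, the function $|\cdot-x|^2+2ds$ solves the heat equation. By convexity its outer normal derivative is nonnegative. Hence $P_s(|\cdot-x|^2)(x)\le2ds$. Since $\psi(x')\ge\psi(x)e^{-|x'-x|/\rho}$, Jensen's inequality gives $P_{\rho^2\sigma}\psi\ge e^{-\sqrt{2d\sigma}}\psi$. Therefore $\omega(s)\ge cP_s\psi$. This proves the second bound. It also proves the fourth, because $\rho^2\Delta\omega=\omega-P_s\psi$.

For (6), put
$$z=\sqrt\omega,\qquad G=\frac{\nabla z\otimes\nabla z}{z},\qquad H=\nabla^2z-G.$$
The function $\omega$ is bounded away from zero, and $\nabla\omega$ and $\Delta\omega$ are bounded. So $z$ lies in the domain of the Neumann Laplacian, $\operatorname{tr}G\in H^1$, and $z_s=\Delta z+\operatorname{tr}G$ is bounded. Integration by parts gives
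$$(\Delta z,\operatorname{tr}G)=\|G\|^2-2(\nabla^2z,G). \tag{7}$$
By (7) and (F1),
$$-\tfrac12\tfrac{d}{ds}\|\nabla z\|^2=\|\Delta z\|^2+\|G\|^2-2(\nabla^2z,G)\ge\|H\|^2 .$$
Substituting $\nabla^2z=H+G$ in (7) and using $\operatorname{tr}G=|G|$, we find
$$2\|G\|^2=-(\operatorname{tr}H,\operatorname{tr}G)-2(H,G).$$
Thus $\|G\|\le C\|H\|$. Finally, $|\nabla^2\omega|^2/\omega=4|H+2G|^2$. The integral in (6) is therefore at most $C\|\nabla z(0)\|^2$, which is at most $C\rho^{-2}$ by (5). ∎

### 3.2 The discrete weight and its residual

Let $\pi_K$ be the $L^2(K)$ projection onto $\mathbb P_1$. Define $\omega_h(s)\in S_h$ by
$$m_i\,\omega_h(x_i)=\sum_{K\ni x_i}m_{K,i}\,(\pi_K\omega)(x_i).$$
This quasi-interpolant is locally $L^2$-stable and reproduces affine functions.

Let $\omega_K$ be the mean of $\omega$ on $K$. Put $\tilde K=B(x_K,2h)$, where $x_K$ is the barycentre of $K$. By (5), $\omega$ is comparable to $\omega_K$ on $\tilde K$, and
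$$|\omega_h(x_i)-\omega_K|\le C(h/\rho)\,\omega_K\qquad(x_i\in K). \tag{8}$$
We take $h/\rho$ so small that $\omega_h(x_i)\ge\omega_K/2$.

For $v\in S_h$ let $\mathcal R(v)=(\partial_s\omega_h,v)_h+(\nabla\omega_h,\nabla v)$. Subtracting $(\Delta\omega,v)+(\nabla\omega,\nabla v)=0$ gives
$$\mathcal R(v)=\sum_K\Big[\sum_{x_i\in K}m_{K,i}(\pi_K\Delta\omega)(x_i)v(x_i)-\int_Kv\,\Delta\omega\Big]+(\nabla(\omega_h-\omega),\nabla v).$$
Each bracket vanishes when $v$ is constant on $K$, because the quadrature is exact on $\mathbb P_1$. Hence
$$|\mathcal R(v)|\le C\sum_K\eta_K\|\nabla v\|_K,\qquad \eta_K=h\|\Delta\omega\|_K+\|\nabla(\omega-\omega_h)\|_K. \tag{9}$$
Reproduction of affine functions and (F4) give $\eta_K\le Ch\|\nabla^2\omega\|_{\tilde K}$. By (5) and (8), also $\eta_K\le C\rho^{-1}\omega_K|K|^{1/2}$.

Define the piecewise constant function $W$ by $W|_K=\eta_K^2/(\omega_K|K|)$. The two bounds on $\eta_K$, together with (6), give
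$$0\le W\le\frac{C\omega}{\rho^2},\qquad \int_0^\infty\!\!\int_\Omega W\,dx\,ds\le C\frac{h^2}{\rho^2}. \tag{10}$$

### 3.3 Proof of Proposition 5

Fix $t_*\ge0$ and let $Y(t)=(\omega_h(t_*-t),e(t)^2)_h$ for $0\le t\le t_*$. Since $\omega_h$ is positive at the nodes, $Y$ does not increase at jumps. Between jumps, with all weights evaluated at $t_*-t$,
$$Y'=-\mathcal R\big(I_h(e^2)\big)-\sum_K\Gamma_K,$$
where
$$\Gamma_K=2\big(\nabla e,\nabla I_h(\omega_he)\big)_K-\big(\nabla\omega_h,\nabla I_h(e^2)\big)_K .$$

*Step 1: the terms $\Gamma_K$ are coercive.* Expanding shows that $\Gamma_K$ is unchanged when a constant is added to $e$. We may therefore assume that $e$ has mean zero on $K$.

The expression $\Gamma_K$ is linear in $\omega_h$, and equals $2\omega_K\|\nabla e\|_K^2$ when $\omega_h$ is replaced by the constant $\omega_K$. By (8), inverse inequalities and (F4), the contribution of $\omega_h-\omega_K$ is at most $C(h/\rho)\omega_K\|\nabla e\|_K^2$ in modulus. For small $h/\rho$ we obtain
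$$\Gamma_K\ge\omega_K\|\nabla e\|_K^2 .$$

*Step 2: the residual.* Comparing nodal values gives $\|\nabla I_h(e^2)\|_K\le C|K|^{-1/2}\|e\|_K\|\nabla e\|_K$. By (9), Step 1 and Young's inequality,
$$Y'\le-c\int_\Omega\omega|\nabla e|^2+C\int_\Omega We^2. \tag{11}$$

Let $\theta\in(0,1)$. Cover $\Omega$ by sets $E=B(y_E,\theta\rho)$, with $y_E\in\Omega$ and overlap bounded in terms of $d$. Each $E$ is convex and has $|E|\ge c(\theta\rho)^d$, and $\omega$ varies on $E$ by a bounded factor. Split $e=\bar e_E+(e-\bar e_E)$. Then (F4) and the first bound in (10) give
$$\int_EWe^2\le C\theta^{-d}\mathcal N(e)\int_EW+C\theta^2\int_E\omega|\nabla e|^2 .$$
Sum over $E$, and fix $\theta$ so small that the last term is absorbed in (11). This choice is independent of $h$ and $\rho$. We get
$$Y'(t)\le C\,\mathcal N(e(t))\int_\Omega W(t_*-t).$$

*Step 3: absorption.* By (5) and (8),
$$Y(0)\le C\|e(0)\|_\infty^2,\qquad Y(t_*)\ge c\rho^{-d}\|e(t_*)\|^2_{B(y,\rho)}.$$
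Integrate in time, use the second bound in (10), and take suprema over $y$ and $t_*$. This yields
$$\sup_t\mathcal N(e(t))\le C\|e(0)\|_\infty^2+C\frac{h^2}{\rho^2}\sup_t\mathcal N(e(t)).$$
The supremum is finite because $(e,e)_h$ is nonincreasing. Take $\rho=\lambda h$ with a sufficiently large fixed $\lambda$, absorb the last term, and apply (4).

This proves the proposition when $\lambda h\le\operatorname{diam}\Omega$. For larger $h$, use $\|e(t)\|_\infty^2\le Ch^{-d}(e(0),e(0))_h$. ∎

## 4. Proof of Theorem 2

**Proposition 7.** Let $v^n\in S_h$ satisfy
$$v^n=e^{\tau\Delta_h}v^{n-1}+\tau\Phi(v^{n-1},\dots,v^{n-\kappa})+\beta^n\qquad(n\ge\kappa),$$
and put $\delta=\max_n(\|v^n\|_\infty-\alpha)_+$. Then the solution of (2) satisfies
$$\max_n\|u^n-v^n\|_\infty\le C\Big(\delta+\sum_n\|\beta^n\|_\infty+\max_{j<\kappa}\|u^j-v^j\|_\infty\Big),$$
with $C=C(C_*,L,M/\alpha,T)$.

*Proof.* We shrink the whole comparison sequence by a single factor. Put $\theta=\delta/(\alpha+\delta)$ and $w^n=(1-\theta)v^n$. Then $\|w^n\|_\infty\le\alpha$ and $\|w^n-v^n\|_\infty\le\delta$.

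Let $e^n=u^n-w^n$. The cut-off fixes the nodal values of $w^n$, so $|e^n|\le|\hat u^n-w^n|$ at every node. Abbreviating the arguments of $\Phi$, we have
$$\hat u^n-w^n=e^{\tau\Delta_h}e^{n-1}+\tau[\Phi(u)-\Phi(v)]+\theta\tau\Phi(v)-(1-\theta)\beta^n .$$
By Theorem 1, the quantity $E_n=\max_{j\le n}\|e^j\|_*$ satisfies
$$E_n\le(1+C_*L\tau)E_{n-1}+C_*\tau(L+M/\alpha)\delta+C_*\|\beta^n\|_\infty .$$
The discrete Gronwall inequality completes the proof. ∎

Taking $\beta^n=0$ gives the upper bound in Theorem 2. The lower bound holds because $\|u^n\|_\infty\le\alpha$. The last assertion follows from $\delta\le\max_n\|v^n-u(t_n)\|_\infty$. ∎

## 5. Elliptic projections

In case (Q), let $X$ consist of the functions $g\in C^{q+4}(\bar\Omega)$ with $\partial_ng=\partial_n^3g=0$ on every face. In case (S), let $X$ consist of the functions $g\in C^{r+3}(\bar\Omega)$ with $\partial_ng=0$. In each case $X$ carries the inherited norm.

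**Proposition 8.** There is a linear map $R_h:X\to S_h$ such that
$$\|R_hg-g\|_\infty+\|\Delta_hR_hg-\Delta g\|_\infty\le C\varepsilon_h\|g\|_X .$$

### 5.1 Proof in case (Q)

**One dimension.** Write $D$ and $I$ for the one-dimensional operators $\Delta_h$ and $I_h$. Put $\|\chi\|_{2,1}=\sum_K\|\chi\|_{W^{2,1}(K)}$. We first show that
$$\|(1-D)^{-1}w\|_\infty\le C\sup_{\chi\in S_h}\frac{|(w,\chi)_h|}{\|\chi\|_{2,1}}. \tag{12}$$

Let $\gamma\in S_h$ solve $(\gamma',\chi')+(\gamma,\chi)_h=\chi(x_i)$ for all $\chi\in S_h$. Taking $\chi=\gamma$ gives $\|\gamma\|_{H^1}\le C$. Next take $\chi=b_K\gamma''$, where $b_K$ is the quadratic bubble on $K$ with maximum $1$. Then
$$ch\|\gamma''\|^2_{L^\infty(K)}\le\int_Kb_K|\gamma''|^2=(\gamma,\chi)_h-\chi(x_i)\le C(h+\mathbf 1_{x_i\in K})\|\gamma''\|_{L^\infty(K)} .$$
Dividing and summing over $K$ gives $\|\gamma\|_{2,1}\le C$. Since $((1-D)^{-1}w)(x_i)=(w,\gamma)_h$, this proves (12).

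Let $E_K$ denote Gauss–Lobatto quadrature minus the integral on $K$. It vanishes on $\mathbb P_{2r-1}$. Suppose that $g'=0$ at both ends of the interval. Integration by parts gives, for $\chi\in S_h$,
$$(DIg-Ig'',\chi)_h=\sum_KE_K(g\chi''-g''\chi). \tag{13}$$
Let $\chi_1$ be the linear interpolant of $\chi$ on $K$. Exactness of the quadrature gives
$$|E_K(g\chi'')|\le Ch^j\|g\|_{C^j}\|\chi''\|_{L^1(K)}\qquad(j\le r+2),$$
$$|E_K(g''\chi_1)|\le Ch^q\|g\|_{C^{q+2}}\|\chi\|_{W^{1,1}(K)},$$
$$|E_K(g''(\chi-\chi_1))|\le Ch^{r+2}\|g\|_{C^{r+2}}\|\chi''\|_{L^1(K)} .$$
Put $Bg=(1-D)^{-1}(DIg-Ig'')$. Then
$$\|Bg\|_\infty\le Ch^q\|g\|_{C^{q+2}},\qquad D(I+B)g=Ig''+Bg,\qquad \|DIg\|_\infty\le C\|g\|_{C^2}. \tag{14}$$
The first bound follows from (12) and (13). The last follows from (13) with $\chi=\phi_i$ and $j=2$.

Define $\mathcal M$ on $S_h$ by $(\mathcal Mv,\chi)_h=(v,\chi)$. It is uniformly bounded in $\|\cdot\|_\infty$. Put $\Theta=(\mathcal M-1)I$ and $Z=(1-D)^{-1}\Theta$.

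We have $(\Theta g,\chi)_h=-\sum_KE_K(\chi\,Ig)$, and each summand vanishes if either factor lies in $\mathbb P_{r-1}$. Hence
$$|(\Theta g,\chi)_h|\le Ch^{i+j}\|g\|_{C^j}\sum_K\|\chi^{(i)}\|_{L^1(K)}\qquad(0\le i,j\le r).$$
Take first $i=0$, and then $i=q-r\le2$ with $j=r$. Without any boundary condition on $g$, we obtain
$$\|\Theta g\|_\infty\le Ch^j\|g\|_{C^j}\ \ (j\le r),\qquad \|Zg\|_\infty\le Ch^q\|g\|_{C^r},\qquad DZ=Z-\Theta. \tag{15}$$

**Several dimensions.** A subscript indicates the variable in which an operator acts. Interpolation is understood in the other variables. We have
$$\Delta_h=\sum_lD_l\mathcal M^{(l)},\qquad \mathcal M^{(l)}=\prod_{j\ne l}\mathcal M_j.$$
Define
$$R_hg=I_hg+\sum_lB_lg+\sum_l\sum_{j\ne l}Z_l\,\partial_j^2g .$$
Write $\simeq$ for equality at the nodes up to $O(h^q\|g\|_X)$. By (14) and (15), $R_hg\simeq g$.

One-dimensional bounds can be applied successively in different variables, and the numbers of derivatives they require add. Fix $l$. For $i\ne l$, the last bound in (14) gives
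$$D_lB_ig\simeq0,\qquad D_lZ_i\partial_j^2g\simeq0.$$
The case $j=l$ uses the condition $\partial_n^3g=0$. Also, a product of two or more factors $\Theta_i$ in distinct variables, applied to a second derivative of $g$, is $O(h^rh^{q-r}\|g\|_X)$.

The identities in (14) and (15) therefore give
$$D_l\mathcal M^{(l)}R_hg\simeq\mathcal M^{(l)}\Big(\partial_l^2g-\sum_{j\ne l}\Theta_l\partial_j^2g\Big)\simeq\partial_l^2g+\sum_{j\ne l}\big(\Theta_j\partial_l^2g-\Theta_l\partial_j^2g\big).$$
The last sum cancels on summation over $l$. Thus $\Delta_hR_hg\simeq\Delta g$. ∎

### 5.2 Proof in case (S)

Normalize $\|g\|_X=1$, and put $A(v,w)=(\nabla v,\nabla w)+(v,w)$. Define $R_hg$ by
$$A(R_hg,\chi)=(g,\chi)-(\Delta g,\chi)_h\qquad(\chi\in S_h).$$
With $e=g-R_hg$, we have $(\Delta_hR_hg-\Delta g,\chi)_h=-(e,\chi)$. It therefore suffices to prove $\|e\|_{L^\infty}\le C\varepsilon_h$. We may assume that $h$ is small, since otherwise the energy estimate and an inverse inequality suffice.

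The error equation is
$$A(e,\chi)=F(\chi):=(\Delta g,\chi)_h-(\Delta g,\chi).$$
On each cell, split $\chi$ into its mean and the remainder. Exactness on $\mathbb P_r$ and on $\mathbb P_{r-2}\cdot\mathcal U$ gives
$$|F(\chi)|\le Ch^r\|\chi\|_{W^{1,1}},\qquad |F(\chi)|\le Ch^{r+1}\|\chi\|_{W^{1,1}}\ \text{ if $\chi$ is piecewise affine}. \tag{16}$$

**Local energy estimate.** Put $\vartheta=I_hg-R_hg$ and $\nu=\mathcal N(\vartheta)^{1/2}$. By (16) and the interpolation estimate, $|A(\vartheta,\chi)|\le Ch^r\|\chi\|_{W^{1,1}}$.

Fix $y\in\Omega$ and write $B_R=B(y,R)$. For $\rho\le R\le2\operatorname{diam}\Omega$, let $\mu=e^{-|x-y|/R}$, with cell means $\mu_K$. Test with $\chi=I_h(\mu\vartheta)$. The inverse inequality gives $\|\chi-\mu_K\vartheta\|_{H^1(K)}\le CR^{-1}\mu_K\|\vartheta\|_K$. By Young's inequality,
$$\int_\Omega\mu|\nabla\vartheta|^2\le Ch^{2r}R^d+CR^{-2}\int_\Omega\mu\vartheta^2\le CR^d\big(h^{2r}+R^{-2}\nu^2\big).$$
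Consequently,
$$\|e\|_{H^1(B_R)}\le CR^{d/2}(h^r+\nu/R). \tag{17}$$

**Duality.** Let $\varphi$ be supported in $B_\rho$ with $\|\varphi\|=\rho^{-d/2}$, and put $z=(1-\Delta)^{-1}\varphi$. By (F3), the kernel of $(1-\Delta)^{-1}$ and its gradient are $O(|x-x'|^{1-d})$. Hence $\|z\|_{W^{1,1}}\le C$, and $|z|+|\nabla z|\le C|x-y|^{1-d}$ outside $B_{2\rho}$. By (F1), $\|\nabla^2z\|\le C\rho^{-d/2}$.

For $R\ge4\rho$, choose a smooth $\eta$ with values in $[0,1]$ such that $\eta=0$ on $B_{R/2}$, $\eta=1$ outside $B_R$, and $|\nabla\eta|\le C/R$. The field $\eta\nabla z$ has zero normal component. This field, its divergence and its curl are all $O(|x-y|^{-d})$ and vanish on $B_{R/2}$. So (F1) gives
$$\|\nabla^2z\|_{\Omega\setminus B_R}\le CR^{-d/2}.$$

Let $z_h$ be the piecewise affine Clément interpolant of $z$. Put $R_j=2^{j+4}\rho$, $A_0=B_{R_0}$ and $A_j=B_{R_j}\setminus B_{R_{j-1}}$. The preceding bounds give $\|z-z_h\|_{H^1(A_j)}\le ChR_j^{-d/2}$, and only $O(1+|\log h|)$ of the sets $A_j$ are nonempty. By (16) and (17),
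$$|(e,\varphi)|=|A(e,z-z_h)+F(z_h)|\le C\sum_jh\Big(h^r+\frac\nu{R_j}\Big)+Ch^{r+1}\le C\varepsilon_h+C\frac h\rho\,\nu .$$
Taking suprema over $\varphi$ and $y$ gives $\nu\le C\varepsilon_h+C(h/\rho)\nu$. Fix $\rho/h$ large, absorb the last term, and apply (4). Adding the interpolation error gives $\|e\|_{L^\infty}\le C\varepsilon_h$. ∎

## 6. Convergence rates

In both proofs we apply Proposition 7 with $v^n=R_hu(t_n)$. Proposition 8 gives $\|v^n-u(t_n)\|_\infty\le C\varepsilon_h$, and hence $\delta\le C\varepsilon_h$. It remains to check that $u(t)\in X$ and that
$$\|\beta^n\|_\infty\le C\tau(\tau^k+\varepsilon_h). \tag{18}$$

### Proof of Theorem 3

The function $f(u)=u_t-\Delta u$ is $C^1$ in space. Since $f$ is Lipschitz and $\partial_nu=0$, we have $\partial_nf(u)=0$. Differentiating (1) in the normal direction then gives $\partial_n^3u=0$ on each face. So $u\in C^1([0,T];X)$.

The function $w=R_hu$ satisfies $w'=\Delta_hw+I_hf(u)+\zeta$, where
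$$\zeta=(R_h-I_h)u_t+(I_h\Delta u-\Delta_hR_hu),\qquad \|\zeta\|_\infty\le C\varepsilon_h .$$
By Duhamel's formula,
$$\beta^n=\int_{t_{n-1}}^{t_n}e^{(t_n-s)\Delta_h}\Big[I_hf(u(s))-\sum_{j=1}^kL_j(s)I_hf(v^{n-j})+\zeta(s)\Big]ds .$$
The extrapolation error for $f(u)$ is $O(\tau^k)$, and $\|f(v^{n-j})-f(u(t_{n-j}))\|_\infty\le C\varepsilon_h$. Theorem 1 now gives (18). ∎

### Proof of Theorem 4

Let $f_\circ\in C_c^\infty(\mathbb R)$ agree with $f$ on $[-\alpha,\alpha]$.

Suppose that the odd normal derivatives of $u$ vanish on a face up to order $2j+1$. Then the same holds for $u_t$, for $f_\circ(u)$ and for the tangential derivatives of $u$. Equation (1) gives $\partial_n^{2j+3}u=0$. By induction, $u(t)$ belongs to the space $\mathcal E\subset X$ of functions whose even periodic extension is smooth. On $\mathcal E$, the operator $P_s$ is convolution with a Gaussian.

Fix $t=t_{n-1}$. Define spatially continuous stages by $U_1=u(t)$ and
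$$U_i=P_{c_i\tau}u(t)+\tau\sum_{j<i}a_{ij}(\tau\Delta)f_\circ(U_j).$$
They lie in $\mathcal E$, and each of their derivatives in $(x,\tau)$ is bounded uniformly for $t,\tau\in[0,T]$.

*Step 1: the local time error.* The $\tau$-derivatives at $\tau=0$ of $U_J$ and of $u(t+\tau)$ are finite expressions in $\Delta$, $u(t)$ and derivatives of $f_\circ$. Because the method has classical order $k$, the corresponding expressions agree up to order $k$ for every Fourier–Galerkin truncation of (1). Fourier truncations converge in $C^\infty$, so the expressions themselves agree. Taylor's theorem gives
$$\|U_J-u(t+\tau)\|_X\le C\tau^{k+1}. \tag{19}$$

*Step 2: the stages overshoot by at most $O(\tau^k)$.* The stages may have low order, so this needs an argument. Let $z=\alpha-u(t)\ge0$ and fix $x$. Let $p$ be the Taylor polynomial of degree $2k-1$ of $\xi\mapsto z(x+\sqrt{2\tau}\,\xi)$. Since $z\ge0$,
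$$\big|z(x+\sqrt{2\tau}\,\xi)-|p(\xi)|\big|\le C\tau^k|\xi|^{2k}.$$
For a standard Gaussian vector $\xi$ and $0\le\sigma\le2$, it follows that
$$P_{\sigma\tau}z(x)=\mathbb E|p(\sqrt\sigma\,\xi)|+O(\tau^k).$$
For each $c_i>0$, the map $p\mapsto\mathbb E|p(\sqrt{c_i}\,\xi)|$ is a norm on the finite-dimensional space $\mathbb P_{2k-1}$. Hence, pointwise,
$$P_{\sigma\tau}z\le C(P_{c_i\tau}z+\tau^k)\qquad(0\le\sigma\le2,\ \ 2\le i\le J). \tag{20}$$

Put $\zeta=P_\tau z+\tau^k$. By (20) with $i=J$, we have $P_{\sigma\tau}z+P_{\sigma\tau}\zeta\le C\zeta$ for $0\le\sigma\le1$. Since $f_\circ(\alpha)=0$, we also have $|f_\circ(U_j)|\le C|\alpha-U_j|$. Induction on $i$ gives $|\alpha-U_i|\le C\zeta$. Using (20) again,
$$\alpha-U_i\ge P_{c_i\tau}z-C\tau\zeta\ge(1-C\tau)P_{c_i\tau}z-C\tau^{k+1}\qquad(i\ge2).$$
The same argument applies at $-\alpha$. So $(|U_i|-\alpha)_+\le C\tau^k$ for small $\tau$, and trivially for all other $\tau\le T$. Therefore
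$$|f(U_i)-f_\circ(U_i)|\le C\tau^k. \tag{21}$$

*Step 3: the space error.* For $g\in\mathcal E$, the function $w(s)=R_hP_sg$ satisfies $\|w'-\Delta_hw\|_\infty\le Ch^q\|g\|_{C^{q+6}}$, by Proposition 8. Duhamel's formula and Theorem 1 give
$$\|e^{s\Delta_h}R_hg-R_hP_sg\|_\infty\le Cs\,h^q\|g\|_{C^{q+6}}. \tag{22}$$
Let $V_i$ be the stages (3) started from $R_hu(t)$. By (21) and Proposition 8,
$$\|I_hf(V_j)-R_hf_\circ(U_j)\|_\infty\le C\big(\|V_j-R_hU_j\|_\infty+h^q+\tau^k\big).$$
Subtracting the stage equations and using (22), we obtain
$$\|V_i-R_hU_i\|_\infty\le C\tau\Big(h^q+\tau^k+\sum_{j<i}\|V_j-R_hU_j\|_\infty\Big).$$
Since $V_1=R_hU_1$, induction gives $\|V_J-R_hU_J\|_\infty\le C\tau(h^q+\tau^k)$. Finally, $\beta^n=R_hu(t_n)-V_J$, so (19) yields (18). ∎

## 7. Sharpness, and existence of simplicial elements

**The exponent $r+2$ is sharp for $r\ge2$.** Take $\Omega=(0,\pi)$, $f=0$, $g=\frac\alpha2\cos x$ and $u=e^{-t}g$. Use the starting values $u^j=e^{t_jD}Ig$. By (22), these have nodal error $O(h^{r+2})$. For small $h$ the cut-off is inactive, so $u^N=e^{TD}Ig$.

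Put $e=u^N-Iu(T)$ and $\zeta=(D+1)Ig=(1-D)Bg$, and write $\|\cdot\|_h$ for the norm of $(\cdot,\cdot)_h$. Then
$$(D+1)e=e^{TD}\zeta-e^{-T}\zeta,\qquad \|e^{TD}\zeta\|_h\le C\|Bg\|_h\le Ch^{r+2}.$$

In (13), take $\chi=\xi^{r-2}(\xi^2-1)$ on one cell $K$, with local coordinate $\xi\in[-1,1]$, and $\chi=0$ elsewhere. Taylor expansion gives
$$(\zeta,\chi)_h=c_r\,g^{(r+2)}(x_K)\,|K|^{r+1}+O(h^{r+2}).$$
Here $c_r\ne0$, because $r(r-1)\ne(r+2)(r+1)$ and the Gauss–Lobatto rule is not exact on $\xi^{2r}$. The derivative $g^{(r+2)}$ is bounded away from zero on a fixed fraction of the cells, so $\|\zeta\|_h\ge ch^r$. Since $D+1$ has norm at most $Ch^{-2}$, we conclude that
$$\|e\|_\infty\ge c\|e\|_h\ge ch^{r+2}$$
for all small $h$ and every $\tau$.

**Elements of type (S) exist for all $r$ and $d$.** On the reference simplex, take a positive quadrature rule with interior nodes that is exact on $\mathbb P_{4r}$, such as a conical Gauss rule. A polynomial $p\in\mathbb P_{2r}$ vanishing at its nodes has $\int p^2=0$. So the evaluations at these nodes span the dual of $\mathbb P_{2r}$.

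We can therefore add the Lagrange nodes of $\mathbb P_r$ with small positive weights, and adjust the old weights, while keeping positivity and exactness on $\mathbb P_{2r}$. Call the resulting rule $(x_i,m_i)$.

Let $b$ be the product of the barycentric coordinates. For a nodal vector $v$, put $\mathcal Jv=I_rv+bw$, where $I_rv\in\mathbb P_r$ interpolates $v$ at the Lagrange nodes. The polynomial $w$ is chosen so that
$$\mathcal Jv(x_i)=v_i\ \text{ at all interior nodes},\qquad \int p\,\mathcal Jv=\sum_im_ip(x_i)v_i\ \text{ for all }p\in\mathbb P_r .$$
With $p$ running through a basis, these conditions on $w$ are given by linearly independent measures. By the Weierstrass theorem they are independent on polynomials. So $w$ can be chosen as a linear function of the residuals of $I_rv$ in these conditions.

The residuals vanish when $v$ comes from $\mathbb P_r$. Thus $\mathcal U=\operatorname{range}\mathcal J$ contains $\mathbb P_r$ and is unisolvent. It has the face traces of the usual $\mathbb P_r$ element, so the global space is continuous. Its weights are $m_i>0$, and its quadrature is exact on $\mathbb P_r\cdot\mathcal U$. This construction proves existence and is not meant to be efficient.
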